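\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[A direct construction of Oka realizations]{A direct construction of Oka realizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo, Kusakabe and Wang proved that every countable finite-dimensional CW complex is homotopy equivalent to an Oka open set covered by Fatou--Bieberbach domains whose nonempty finite intersections are Fatou--Bieberbach domains. Their proof rests on the recent theorem that strongly dominable manifolds are Oka. We give a short proof that uses only classical results. The open set is defined by one product formula and lies in $\C^{4d+4}$, where $d$ is the dimension of the complex. Convex approximation follows from one induction on the dimension of the source, by Mergelyan's theorem and uniform estimates for the $\bar\partial$-equation.
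\end{abstract}
\maketitle

\section{Introduction}

A question of Gromov \cite[0.7.B$''$]{Gro89} asks whether Oka manifolds can have the homotopy type of an arbitrary finite complex. Guo, Kusakabe and Wang \cite[Thm.~1.1]{GKW26} answered it by determining all homotopy types of Oka manifolds. We reprove their theorem in full, including the Oka property of the examples, without using any theorem of Oka theory.

All manifolds are second countable and of finite dimension; they need not be connected. A complex manifold $Y$ is \emph{Oka} if any holomorphic map into $Y$ defined near a compact convex set $K\subset\C^m$, $m\ge1$, is a uniform limit on $K$ of entire maps $\C^m\to Y$; see \cite[\S5.4]{For17}. An open set $V\subsetneq\C^N$ that is biholomorphic to $\C^N$ is called a \emph{Fatou--Bieberbach domain}.

\subsection*{The realization theorem}

\begin{theorem}\label{thm:main}
A space is homotopy equivalent to an Oka manifold if and only if it is homotopy equivalent to a countable finite-dimensional CW complex. A countable CW complex of dimension $d$ is homotopy equivalent to an Oka open set $Y\subset\C^{4d+4}$ with a countable cover by Fatou--Bieberbach domains, every nonempty finite intersection of which is a Fatou--Bieberbach domain.
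\end{theorem}

As in \cite{GKW26}, we form products of disjoint Fatou--Bieberbach domains in $\C^2$ and apply the nerve lemma. The products in \cite{GKW26} come from two families of labellings of a second barycentric subdivision, and the ambient dimension is exponential in $d$. Formula \eqref{eq:Y} below replaces the labellings and makes the dimension linear.

\subsection*{The Oka property}

The analytic content of Theorem~\ref{thm:main} is the following statement.

\begin{theorem}\label{thm:union}
If an open set $Y\subset\C^N$ is a union of open sets biholomorphic to $\C^N$, then $Y$ is Oka.
\end{theorem}

This is a special case of the theorem of An, Du, Guo, Wang and Xie \cite{ADGWX26} that strongly dominable manifolds are Oka, which is quoted for this purpose in \cite{GKW26}. The proof of that theorem develops the method of OpenAI \cite{OAI26} for K3 surfaces. It passes through a local planar extension theorem, polynomial coordinates on the source, approximation on polydiscs, and finally the removal of real faces of a convex set.

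We prove Theorem~\ref{thm:union} in a single stage, by induction on the dimension $k$ of the source. To cross a real face, we divide it into thin pieces, each close to a complex hyperplane slice. The induction hypothesis extends the map in the $k-1$ directions of a slice. This allows us to contract the slice to a point, near which the map takes values in one copy of $\C^N$ and Taylor polynomials suffice. One polynomial map performs all these contractions, and one gluing finishes the step. The argument is specific to Theorem~\ref{thm:union}; we do not reprove the general result of \cite{ADGWX26}.

\subsection*{Earlier work}

Several devices in Section~\ref{sec:cap} are borrowed. Carrying passive holomorphic parameters and removing real faces one at a time are central to \cite{OAI26,ADGWX26}; for the latter reduction see also \cite[\S5.15]{For17}. Extension along rays and then over the sectors between them is used for one-dimensional sources by Alarc\'on and Forstneri\v c \cite{AF25}, and with parameters in \cite[Prop.~2.9]{OAI26}; a simultaneous gluing of the sectors appears in \cite{ADGWX26}. Polynomial maps that control different coordinates on different pieces of the source occur in \cite[Prop.~2.2]{OAI26}, and are reminiscent of the maps into neighbourhoods of the coordinate axes of Dixon and Esterle \cite{DE86}. Lemma~\ref{lem:gluing} is a form of Forstneri\v c's gluing of sprays \cite[\S5.9]{For17} in which only the central maps are glued, as in \cite[Lem.~2.8]{OAI26} and \cite[\S2.2]{ADGWX26}. The simplification here comes from the form of the induction in Proposition~\ref{prop:approx} and from the map \eqref{eq:Psi}.

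Section~\ref{sec:products} constructs the open sets and deduces Theorem~\ref{thm:main} from Theorem~\ref{thm:union}, which is proved in Section~\ref{sec:cap}.

\section{Products of Fatou--Bieberbach domains}\label{sec:products}

The construction uses three known facts.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item There is an infinite sequence of pairwise disjoint Fatou--Bieberbach domains in $\C^2$; see \cite{RR88} or \cite[Thm.~1]{Wol05}.
\item A countable CW complex of dimension $d$ has the homotopy type of a countable simplicial complex of dimension $d$ \cite[Thm.~2C.5]{Hat02}.
\item If all nonempty finite intersections in an open cover of a paracompact space are contractible, then the space is homotopy equivalent to the nerve of the cover \cite[Cor.~4G.3]{Hat02}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A smooth manifold can be triangulated \cite{Whi40}, and second countability makes the triangulation countable. Hence the condition is necessary.

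For the converse, by (2) it suffices to realize a countable simplicial complex $P$ of dimension $d$. By (1), choose pairwise disjoint Fatou--Bieberbach domains in $\C^2$ consisting of $E_0$, $E_1$, and one domain $D_\sigma$ for each nonempty simplex $\sigma$ of $P$. Define open subsets of $\C^4$ by
\[
R_\sigma=E_1\times D_\sigma,\qquad
S_\sigma=(E_0\times\C^2)\cup\bigcup_{\tau\subseteq\sigma}(\C^2\times D_\tau).
\]
The sets $R_\sigma$ are contractible and pairwise disjoint. The set $S_\sigma$ is contractible by (3), since the nerve of its displayed cover is a star. If $\tau\subseteq\sigma$, then $R_\tau\subset S_\tau\subset S_\sigma$; otherwise $R_\tau\cap S_\sigma=\varnothing$. Put
\begin{equation}\label{eq:Y}
Y_\sigma=(S_\sigma)^{\dim\sigma}\times R_\sigma\times(\C^4)^{d-\dim\sigma},
\qquad Y=\bigcup_\sigma Y_\sigma\subset(\C^4)^{d+1}.
\end{equation}
Number the factors $0,\dots,d$, so that $R_\sigma$ is in position $\dim\sigma$.

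Suppose that neither of $\tau,\sigma$ contains the other, and that $\dim\tau\le\dim\sigma$. In position $\dim\tau$, the factor of $Y_\tau$ is $R_\tau$ and that of $Y_\sigma$ is $R_\sigma$ or $S_\sigma$. Thus $Y_\tau\cap Y_\sigma=\varnothing$. For a chain $\sigma_0\subsetneq\dots\subsetneq\sigma_q$, on the other hand, the factors of the sets $Y_{\sigma_i}$ in any given position are totally ordered by inclusion. So $\bigcap_iY_{\sigma_i}$ is a product of contractible sets. The nerve of $(Y_\sigma)$ is therefore the barycentric subdivision of $P$, and (3) gives $Y\simeq|P|$.

Expanding the unions in \eqref{eq:Y} writes each $Y_\sigma$ as a finite union of products of $2d+2$ factors. Every factor is $\C^2$ or one of the chosen domains, and some factor is $E_1$. Since the chosen domains are disjoint, a nonempty finite intersection of such products has the same form. Every product of this form is a Fatou--Bieberbach domain in $\C^{4d+4}$. This gives the required countable cover, and $Y$ is Oka by Theorem~\ref{thm:union}.
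\end{proof}

\section{Convex approximation}\label{sec:cap}

Fix $Y\subset\C^N$ as in Theorem~\ref{thm:union}. A \emph{chart} is an open subset of $Y$ biholomorphic to $\C^N$. Norms are Euclidean, and $\B_\rho=\{w\in\C^N:|w|<\rho\}$.

Let $U\subset\C^k$ be open, and let the \emph{parameter space} $T$ be an open subset of some $\C^n$, $n\ge0$. A holomorphic map $F:U\times T\to Y$ is \emph{admissible on $U$} if every point of $U$ has a neighbourhood $U'$ such that $F(U'\times T)$ is relatively compact in a chart. Convergence \emph{over} a set $E\subset U$ means uniform convergence on the product of $E$ with the parameter space. Admissibility is preserved by holomorphic substitutions in the first variable. When $T$ is a point, every holomorphic map is admissible.

\begin{proposition}\label{prop:approx}
Let $K\subset L\subset\C^k$ be nonempty compact convex sets. For every parameter space $T$, each map admissible near $K$ is a limit over $K$ of maps admissible near $L$.
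\end{proposition}

The proof uses two classical theorems. The first is Mergelyan's theorem \cite[Thm.~20.5]{Rud87}: on a compact subset of $\C$ with connected complement, a continuous function that is holomorphic in the interior is a uniform limit of polynomials. The second is the following.

\begin{theorem}[\cite{GL70,Hen70,Ker71}]\label{thm:dbar}
Let $\Omega\subset\C^k$ be a bounded strongly convex domain with smooth boundary. There is a linear operator $\mathcal S$, bounded in the supremum norms, that assigns to each bounded smooth $\bar\partial$-closed $(0,1)$-form $\omega$ on $\Omega$ a smooth function with $\bar\partial\mathcal S\omega=\omega$.
\end{theorem}

\subsection{Gluing}

\begin{lemma}\label{lem:gluing}
Let $(U_i)$ be a finite open cover of a compact convex set $L\subset\C^k$, put $O=\bigcup_{i\ne j}(U_i\cap U_j)$, and let $0<\epsilon\le\rho/2$. There is $\eta>0$ with the following property. Suppose that $H:O\times T\to\C^N$ is holomorphic, that $G_i$ is admissible on $U_i$ with parameter space $T\times\B_\rho$, and that
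\[
|G_i(z,t,w)-H(z,t)-w|<\eta\qquad\text{whenever }z\in U_i\cap O.
\]
Then there is a map $G$, admissible on a neighbourhood $\Omega$ of $L$ with parameter space $T$, such that
\[
G(z,t)=G_i(z,t,a_i(z,t)),\qquad |a_i(z,t)|\le\epsilon\qquad(z\in\Omega\cap U_i).
\]
\end{lemma}

\begin{proof}
Choose $\Omega$ as in Theorem~\ref{thm:dbar} with $L\subset\Omega\Subset\bigcup_iU_i$, and smooth functions $\chi_i$ with compact support in $U_i$ and sum $1$ on $\overline\Omega$. Let $c=(c_{ij})$ be an additive cocycle of bounded holomorphic maps $(\Omega\cap U_i\cap U_j)\times T\to\C^N$. The maps $b_i=\sum_j\chi_jc_{ij}$ satisfy $b_i-b_j=c_{ij}$, so the forms $\bar\partial_zb_i$ define one form $\omega$ on $\Omega$, depending on $t$. Put $(\mathcal Rc)_i=b_i-\mathcal S\omega$. These maps are holomorphic in $(z,t)$, because $\mathcal S$ is linear and bounded and can be applied termwise to Taylor series in $t$. Thus $\mathcal R$ is linear and
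\[
(\mathcal Rc)_i-(\mathcal Rc)_j=c_{ij},\qquad\|\mathcal Rc\|\le M\|c\|
\]
in the supremum norms, where $M\ge1$ depends only on $\Omega$ and the $\chi_i$. Take $\eta=\epsilon/(3M)$.

Write $e_i=G_i-H-w$ for $z\in U_i\cap O$. By the Cauchy estimates, $e_i$ is Lipschitz in $w\in\overline\B_\epsilon$ with constant $2\eta/\rho$. Consider the complete metric space of tuples $a=(a_i)$ of holomorphic maps $(\Omega\cap U_i)\times T\to\overline\B_\epsilon$. Each tuple gives a cocycle with $c_{ii}(a)=0$ and
\[
c_{ij}(a)=e_j(z,t,a_j)-e_i(z,t,a_i)\qquad(i\ne j).
\]
The map $a\mapsto\mathcal Rc(a)$ has values of norm at most $2M\eta<\epsilon$ and Lipschitz constant at most $4M\eta/\rho<1$, so it has a fixed point. The equations $a_i-a_j=c_{ij}(a)$ say that the maps $G_i(z,t,a_i(z,t))$ agree on overlaps. The resulting map $G$ is admissible because each $G_i$ is.
\end{proof}

\subsection{Induction on the source dimension}

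\begin{proof}[Proof of Proposition~\ref{prop:approx}]
The case $k=0$ is trivial. Let $k\ge1$, and assume the proposition in dimension $k-1$ for all parameter spaces. Let $F$ be admissible on an open set $U\supset K$.

\emph{Reduction to one face.}
Translate so that $0\in K$. Every point of the compact set $L\setminus U$ is strictly separated from $K$ by a real hyperplane. Hence there are nonzero complex linear forms $\ell_1,\dots,\ell_q$ with
\[
K\subset L\cap\{\re\ell_1\le1\}\cap\dots\cap\{\re\ell_q\le1\}\subset U.
\]
It suffices to remove these inequalities one at a time. After a linear change of coordinates we may thus write $z=(\zeta,x)\in\C\times\C^{k-1}$ and assume that
\[
0\in K=L\cap\{\re\zeta\le1\}\ne L.
\]
Shrink $U$ and choose $\rho>0$ so that $\widehat F(z,t,w)=F(z,t)+w$ is admissible on $U$ with parameter space $T\times\B_\rho$. This is possible because $K$ is compact. Let $\Lambda$ be the projection of $L$ to the $\zeta$-plane, and let $I$ be the segment $\Lambda\cap\{\re\zeta=1\}$, which may be a point.

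\emph{Approximation near a slice.}
Fix $c\in I$ and put $L_c=\{x:(c,x)\in L\}$. We claim that there are an open disc $\Delta\ni c$ and nonempty bounded open sets $W'\subset W\subset\C^{k-1}$, with $L_c\subset W$ and $\Delta\times W\subset U$, such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item for every open ball $Q\supset W$, the map $\widehat F$ is a limit over $\Delta\times W$ of maps admissible on $\Delta\times Q$;
\item $\widehat F$ is a limit over $\Delta\times W'$ of maps admissible on $\C^k$.
\end{enumerate}

For (a), cover $\{c\}\times L_c$ by finitely many product neighbourhoods as in the definition of admissibility, and choose $\Delta$ inside all their first factors. Then $\widehat F$, as a function of $x$, is admissible near $L_c$ with parameter space $\Delta\times T\times\B_\rho$. Choose a small convex neighbourhood $W$ of $L_c$ and apply the induction hypothesis to $\overline W\subset\overline Q$. The approximating maps remain admissible when $\zeta$ is again regarded as a source variable.

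For (b), take a polydisc $\Pi$ centred at a point of $\{c\}\times L_c$ such that $\widehat F(\Pi\times T\times\B_\rho)$ is relatively compact in a chart $V$. Let $\phi:V\to\C^N$ be a biholomorphism. The map $\phi\circ\widehat F$ is bounded, so its Taylor polynomials $p_\nu$ in $z$ have bounded holomorphic coefficients and converge over every smaller concentric polydisc. The maps $\phi^{-1}\circ p_\nu$ are admissible on $\C^k$ and converge there to $\widehat F$. Shrink $\Delta$, which preserves (a), and choose $W'\subset W$ so that $\Delta\times W'$ lies in such a smaller polydisc. This proves the claim.

By compactness of $L$, we have $\{c'\}\times L_{c'}\subset\Delta\times W$ for all $c'\in I$ near $c$. We can therefore subdivide $I$ into closed segments $I_1,\dots,I_s$ and find sets $\Delta_j,W_j,W_j'$ as in the claim with
\begin{equation}\label{eq:face}
L\cap\{\zeta\in I_j\}\subset\Delta_j\times W_j.
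\end{equation}
Pick a point $x_j\in W_j'$ for each $j$.

\emph{A polynomial map.}
Put $r(\zeta)=1/\max\{1,\re\zeta\}$. Since $L$ is convex and contains $0$, the map $z\mapsto r(\zeta)z$ retracts $L$ onto $K$. Define the sectors
\[
\Sigma_j=\{\zeta\in\Lambda:\re\zeta\ge1,\ r(\zeta)\zeta\in I_j\}.
\]
Let $\Gamma$ be the set of $\zeta\in\Lambda$ such that $\re\zeta\le1$ or $r(\zeta)\zeta$ is an endpoint of some $I_j$. Thus $\Gamma$ consists of $\Lambda\cap\{\re\zeta\le1\}$ and finitely many radial segments. It is compact and star-shaped, and $r=1$ on its interior. The sets $\Gamma,\Sigma_1,\dots,\Sigma_s$ cover $\Lambda$, distinct sectors meet only inside $\Gamma$, and each $\Sigma_j\setminus\Gamma$ is convex.

Fix $0<\epsilon\le\rho/2$. Choose $\delta>0$ so that the $\delta$-neighbourhood of $K$ lies in $U$, the $\delta$-neighbourhood of the left side of \eqref{eq:face} lies in the right side for every $j$, and
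\begin{equation}\label{eq:cont}
|F(z',t)-F(z,t)|<\epsilon\qquad(z\in K,\ |z'-z|<\delta,\ t\in T).
\end{equation}
The last condition can be met by the Cauchy estimates, since $F$ is bounded over a neighbourhood of $K$. We construct a polynomial map
\begin{equation}\label{eq:Psi}
\Psi(\zeta,x)=\bigl(\alpha(\zeta),\ \beta(\zeta)x+\gamma(\zeta)\bigr),
\end{equation}
with $\alpha,\beta$ scalar-valued, and compact sets $A_j,C_j$ with $A_j\cup C_j=\Sigma_j$ and $C_j\cap\Gamma=\varnothing$, such that for every $z=(\zeta,x)\in L$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|\Psi(z)-r(\zeta)z|<\delta$ if $\zeta\in\Gamma$;
\item $\alpha(\zeta)\in\Delta_j$ if $\zeta\in A_j$;
\item $\beta(\zeta)x+\gamma(\zeta)\in W_j'$ if $\zeta\in C_j$.
\end{enumerate}

Mergelyan's theorem gives a polynomial $\alpha$ with $|\alpha(\zeta)-r(\zeta)\zeta|<\delta/2$ on $\Gamma$. By the choice of $\delta$, it maps $\Gamma\cap\Sigma_j$ into $\Delta_j$. Let $A_j$ be a compact neighbourhood of $\Gamma\cap\Sigma_j$ in $\Sigma_j$ with $\alpha(A_j)\subset\Delta_j$. This gives (ii). Let $C_j$ be the convex hull of the closure of $\Sigma_j\setminus A_j$. It is a compact subset, possibly empty, of the convex set $\Sigma_j\setminus\Gamma$.

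The compact sets $\Gamma,C_1,\dots,C_s$ are disjoint and none separates the plane, so their union has connected complement. By Mergelyan's theorem, there are polynomials $(\beta,\gamma)$ arbitrarily close to $(r,0)$ on $\Gamma$ and to $(0,x_j)$ on each $C_j$. As $L$ is bounded, a sufficiently close approximation gives (i) and (iii).

\emph{The gluing.}
Cover $L$ by the compact pieces lying over the planar sets $\Gamma$, $A_j$ and $C_j$. Take an open ball $Q\subset\C^{k-1}$ containing all $W_j$ and the $x$-components of $\Psi(L)$. Then $\Psi$ maps each piece, and its intersections with the other pieces, into the following open sets.
\begin{center}
\begin{tabular}{@{}lll@{}}
Piece over & Image of the piece & Image of the intersections\\
\hline
$\Gamma$ & $U$ & $U$\\
$A_j$ & $\Delta_j\times Q$ & $\Delta_j\times W_j$\\
$C_j$ & $\C^k$ & $\Delta_j\times W_j'$
\end{tabular}
\end{center}
The first row follows from (i), and the middle entry of the second row from (ii). The set $A_j$ meets the other planar sets only in $\Gamma\cap\Sigma_j$ and in $C_j$. Over $\Gamma\cap\Sigma_j$ we have $\Psi(z)\in\Delta_j\times W_j$ by (i) and the choice of $\delta$. Over $A_j\cap C_j$ we have $\Psi(z)\in\Delta_j\times W_j'$ by (ii) and (iii). Finally, $C_j$ meets no other planar set than $A_j$.

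By compactness, the table remains valid when the pieces are replaced by sufficiently small open neighbourhoods $U_i\subset\C^k$. Fix these, and let $\eta$ be given by Lemma~\ref{lem:gluing}. In each row choose a map that is admissible on the set in the middle column and is within $\eta$ of $\widehat F$ over the set in the last column. In the first row take $\widehat F$ itself; in the other two use (a) and (b). Substituting $\Psi(z)$ for the source variable gives maps $G_i$ that satisfy the hypothesis of Lemma~\ref{lem:gluing} with $H(z,t)=F(\Psi(z),t)$.

The lemma provides a map $G$ admissible near $L$. Since $K$ lies in the piece over $\Gamma$, we have $|G(z,t)-F(\Psi(z),t)|\le\epsilon$ on $K\times T$. On $K$, condition (i) reads $|\Psi(z)-z|<\delta$. Hence $|G-F|<2\epsilon$ on $K\times T$ by \eqref{eq:cont}, and the induction is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:union}]
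Let $f_0$ be a holomorphic map into $Y$ near a compact convex set $K_0\subset\C^m$, and let $\epsilon>0$. Exhaust $\C^m$ by closed balls $K_1\subset K_2\subset\cdots$ containing $K_0$. We construct holomorphic maps $f_\nu$ into $Y$ near $K_\nu$ and numbers $\epsilon>\epsilon_0>\epsilon_1>\dots>0$. Given $f_\nu$, choose $\epsilon_\nu$ smaller than the distance from $f_\nu(K_\nu)$ to $\C^N\setminus Y$. Proposition~\ref{prop:approx}, with $T$ a point, gives $f_{\nu+1}$ with $|f_{\nu+1}-f_\nu|<2^{-\nu-1}\epsilon_\nu$ on $K_\nu$. The limit $f$ is entire, and $|f-f_\nu|\le\epsilon_\nu$ on $K_\nu$ for every $\nu$. Thus $f(\C^m)\subset Y$ and $|f-f_0|<\epsilon$ on $K_0$.
\end{proof}

\subsection*{Use of generative AI}
This paper was written by an AI system.

\end{document}
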